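\documentclass[12pt]{amsart}
\usepackage{amssymb}

\def\PP{{\mathbf P}}
\def\OO{{\mathcal O}}
\def\cR{{\mathcal R}}
\def\cY{{\mathcal Y}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}

\theoremstyle{plain}
\newtheorem*{introtheorem}{Theorem}
\newtheorem*{introcorollary}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Secant lines, Koszul modules and the Prym--Green Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{\bf Introduction}

The Prym--Green Conjecture of \cite{FL} and \cite{CEFS} concerns a general
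curve $C$ of genus $g$ with a line bundle $\eta$ of order $\ell\geq 2$. It
predicts that the resolution of the section ring of $\omega_C\otimes\eta$ is
\emph{natural}, that is, $b_{p+1,1}\cdot b_{p,2}=0$ for every $p$. It is thus an
analogue for curves of the Minimal Resolution Conjecture for points, which
Farkas, Musta\c{t}\v{a} and Popa proved on canonical curves in \cite{FMP}.
Their theorem became an ingredient in the work of Farkas and Kemeny, who
established in characteristic zero both the generic case of the Secant
Conjecture of Green and Lazarsfeld \cite{GL} and the Prym--Green Conjecture in
odd genus (\cite{FK1}, \cite{FK2}, \cite{FK3}). In even genus the conjecture has
been checked by computer for small $g$ and $\ell$ (\cite{CEFS}, \cite{PW}). For
$\ell=2$ it fails in genus $8$ \cite{CFVV} and in genus $16$ \cite{T}.

A parallel picture has appeared in the theory of Koszul modules. These are
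graded modules $W(V,K)$ attached to an $n$-dimensional vector space $V$ and a
subspace $K\subseteq\wedge^2V$. Aprodu, Farkas, Raicu and Suciu conjectured that
$W_{n-4}(V,K)=0$ when $n\geq 6$ and $K$ is general of dimension $2n-2$
(\cite{AFRS}, Conjecture 1.7). They verified this for $n=6,7,8,10$, reported that
the vanishing fails for $n=5$ and $n=9$, and predicted a link with the failures
of the Prym--Green Conjecture.

In this paper we establish that link and draw consequences on both sides. Call
\emph{chord curve} of type $(g,r)$ the union of a rational normal curve in
$\PP^r$ with $g$ of its secant lines. It has genus $g$ and degree $g+r$.

\begin{introtheorem}
Let $X$ be a chord curve of type $(g,r)$, in any characteristic, and let
$1\leq p\leq r-1$. Let $V$ be the dual of the space of binary forms of degree
$r-p$, and let $K\subseteq\wedge^2V$ be the span of the Pl\"ucker vectors of the
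corresponding $g$ secant lines of the rational normal curve of degree $r-p$. Then
$$b_{p,1}(X)=\dim W_{p-1}(V,K).$$
\end{introtheorem}

A chord curve of type $(g,g-2)$ is a limit of paracanonical curves of
\emph{every} level $\ell$. One degeneration therefore serves for all levels, and
it is available in positive characteristic. This extends the theorems of Farkas
and Kemeny as follows, and gives a short uniform proof of them in characteristic
zero.

\begin{introtheorem}
{\rm (a)} The Prym--Green Conjecture holds in every odd genus $g\geq 5$ and every
level $\ell\geq 2$, provided that $\ell$ and $\left(\frac{g-5}{2}\right)!$ are
invertible in the ground field.
\newline
{\rm (b)} If $p!$ is invertible in the ground field, then a general line bundle
of degree $d$ on a general curve of genus $g\geq 2$ satisfies property $N_p$
whenever $d\geq g+2p+3$ and $d\geq 2g+p+1-\lfloor\frac{g-1}{2}\rfloor$.
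\end{introtheorem}

In even genus the Koszul module that appears has exactly the numerical type
singled out in \cite{AFRS}. We show that in this type the module has a hidden
self-duality. This explains the exceptions $n=5$ and $n=9$ and shows that they
begin an infinite sequence.

\begin{introtheorem}
Assume that the characteristic is zero, that $n\geq 4$, and that
$K\subseteq\wedge^2V$ has dimension $2n-2$ and vanishing resonance. Then
$W_{n-4}(V,K)$ is the cokernel of a square matrix of size $\binom{2n-5}{n-4}$,
which is symmetric for $n$ even and alternating for $n$ odd.
\end{introtheorem}

\begin{introcorollary}
If $n=2^a+1$ with $a\geq 2$, then $W_{n-4}(V,K)\neq 0$ for every $K$ of dimension
$2n-2$. In particular, Conjecture {\rm 1.7} of \cite{AFRS} is false for
infinitely many $n$.
\end{introcorollary}

For paracanonical curves of even genus we obtain the following criterion.

\begin{introtheorem}
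Let $g=2m\geq 6$, in characteristic zero. There is a square matrix of size
$\binom{g-3}{m}$, independent of $\ell$, whose corank bounds $b_{m-2,1}=b_{m-3,2}$
from above for the general paracanonical curve of each level $\ell\geq 2$. It is
symmetric for $m$ odd and alternating for $m$ even. If it is invertible, then the
Prym--Green Conjecture holds in genus $g$ for all levels. This is the case for
$g=10$.
\end{introtheorem}

The matrix is alternating of odd size precisely when $g$ is a power of $2$. We
have not been able to show that it is invertible for all other $g$, so the
Prym--Green Conjecture in even genus is not settled here.

Here is an outline of the method and of its sources. Rational curves with secant
lines attached are a classical tool for maximal rank problems (see e.g.
\cite{BE}). By Serre duality, a nonlinear syzygy of such a curve is a collection
of alternating polynomials, one for each line. After removing the forced
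factors, these become polynomials in the coefficients of a binary form, and the
equation they satisfy is a relation in a Koszul module. The passage to
coefficients is Hermite reciprocity. It was used to relate the syzygies of tangent
developables to Koszul modules by Aprodu, Farkas, Papadima, Raicu and Weyman
\cite{AFPRW}, and then those of K3 carpets by Raicu and Sam \cite{RS}. As in
\cite{AFPRW}, we study Koszul modules through the symmetric powers of the
tautological bundle on a Grassmannian. The additional point is to keep track of
the invariant bilinear form on these bundles when passing to an Artinian
reduction. Parity arguments with alternating matrices, for a different Koszul
complex, occur in \cite{CEFS}.

Section 1 computes the syzygies of chord curves. Section 2 contains the duality
for Koszul modules and the counterexamples. In Section 3 we return to smooth
curves, and Section 4 carries out by hand the computation in genus $10$.

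\section{\bf Syzygies of chord curves}

\subsection*{\bf Notations and conventions}
The ground field $k$ is algebraically closed. Restrictions on its characteristic
are stated where they are needed.

Let $X$ be a connected projective nodal curve and $L$ a globally generated line
bundle with $H^1(L)=0$. Put $H=H^0(L)$ and $r=\dim H-1$, and let $M_L$ be the
kernel of $H\otimes\OO_X\to L$. We write $K_{p,q}(X,L)$ for the Koszul cohomology
of $\oplus_{t\geq 0}H^0(L^t)$ over $\Sym H$, and $b_{p,q}$ for its dimension. The
sequences
$$0\longrightarrow\wedge^{p+1}M_L\longrightarrow\wedge^{p+1}H\otimes\OO_X
\longrightarrow\wedge^pM_L\otimes L\longrightarrow 0$$
show in the usual way that $H^1(L^t)=0$ for $t\geq 1$, that $K_{p,q}(X,L)=0$ for
$q\geq 3$, and that
\begin{equation}\label{koszul}
K_{p,1}(X,L)\simeq H^0(\wedge^pM_L\otimes L)/\wedge^{p+1}H,\qquad
K_{p-1,2}(X,L)\simeq H^1(\wedge^pM_L\otimes L).
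\end{equation}
Property $N_p$ therefore amounts to $K_{i,2}(X,L)=0$ for all $i\leq p$.

In a flat family of such pairs, the terms of the Koszul complex form vector
bundles on the base. Hence the numbers $b_{p,q}$ are upper semicontinuous. The
hypotheses on $L$ are themselves open conditions.

\subsection*{\bf Koszul modules (cf. \cite{PS}, \cite{AFPRW})}
Let $V$ be a vector space of dimension $n\geq 2$, and set
$$Z_q=\Ker\bigl(V\otimes\Sym^{q+1}V\longrightarrow\Sym^{q+2}V\bigr),\qquad
\dim Z_q=(q+1)\binom{n+q}{q+2}.$$
The Koszul differential $\delta$ maps $\wedge^2V\otimes\Sym^qV$ onto $Z_q$. We
regard the elements of $V\otimes\Sym V$ as polynomial functions of a pair
$(s,s')\in V^*\times V^*$ which are linear in $s'$. In these terms
\begin{equation}\label{delta}
\delta(\kappa\otimes f)(s,s')=f(s)\,\kappa(s,s').
\end{equation}
For $K\subseteq\wedge^2V$, the \emph{Koszul module} $W(V,K)$ has graded pieces
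$$W_q(V,K)=Z_q/\delta(K\otimes\Sym^qV).$$
It is generated in degree zero over $\Sym V$.

Let $G$ be the Grassmannian of two-dimensional subspaces of $V^*$, so that
$\dim G=2n-4$ and $H^0(\OO_G(1))=\wedge^2V$. The space $K$ has \emph{vanishing
resonance} if its elements have no common zero on $G$. This forces
$\dim K\geq 2n-3$, and a general $(2n-3)$-dimensional subspace of $K$ then has
vanishing resonance as well.

\subsection*{\bf Chord curves}
Denote by $P_e=H^0(\OO_{\PP^1}(e))$ the space of polynomials of degree at most
$e$ in one variable.

\begin{definition}
Let $a_1,b_1,\ldots,a_g,b_g\in k$ be distinct, and let $r\geq 2$. Let $X$ be the
nodal curve obtained from $\Gamma=\PP^1$ by attaching, for each $i$, a smooth
rational curve $E_i$ which meets $\Gamma$ at $a_i$ and $b_i$. Let $L$ be a line
bundle on $X$ of degree $r$ on $\Gamma$ and degree $1$ on each $E_i$. We call
$(X,L)$ a \emph{chord curve} of type $(g,r)$.
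\end{definition}

The sequence $0\to\oplus_i\OO_{E_i}(-1)\to L\to\OO_\Gamma(r)\to 0$ gives
$H^0(L)=P_r$ and $H^1(L)=0$. The bundle $L$ is globally generated. It maps
$\Gamma$ to a rational normal curve and $E_i$ to the secant line through $a_i$
and $b_i$.

Fix $j\geq 1$ and let $V=P_j^*$. To a pair $a\neq b$ we associate the
\emph{chord form} $\kappa_{a,b}\in\wedge^2V$ given by
$$\kappa_{a,b}(s,s')=\frac{s(a)s'(b)-s(b)s'(a)}{a-b}.$$

\begin{theorem}\label{dictionary}
Let $(X,L)$ be a chord curve of type $(g,r)$, let $1\leq p\leq r-1$, and put
$V=P_{r-p}^*$ and $\kappa_i=\kappa_{a_i,b_i}$. Then $K_{p-1,2}(X,L)^*$ is
isomorphic to the kernel of
$$\Phi:(\Sym^{p-1}V)^{\oplus g}\longrightarrow Z_{p-1},\qquad
(f_1,\ldots,f_g)\longmapsto\sum_i\delta(\kappa_i\otimes f_i).$$
Moreover, $b_{p,1}(X,L)=\dim W_{p-1}(V,K)$, where $K$ is the span of the $\kappa_i$.
\end{theorem}

\begin{proof}
Put $j=r-p$ and $Q_i(z)=(z-a_i)(z-b_i)$. The bundle $M_L$ has rank $r$ and
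determinant $L^{-1}$. By (\ref{koszul}) and Serre duality,
$$K_{p-1,2}(X,L)^*\simeq H^0(\wedge^jM_L\otimes\omega_X)
\subseteq\wedge^jP_r\otimes H^0(\omega_X).$$
The space $H^0(\omega_X)$ has a basis $\omega_1,\ldots,\omega_g$, where $\omega_i$
restricts to $dz/Q_i(z)$ on $\Gamma$, vanishes nowhere on $E_i$, and is zero on
the other $E_{i'}$. An element $\gamma=\sum_i\gamma_i\otimes\omega_i$ is a
section of $\wedge^jM_L\otimes\omega_X$ if and only if, for a general point $x$
of each component of $X$, the contraction of $\gamma(x)$ with evaluation at $x$
is zero.

Along $E_i$ these evaluations span the same plane as the evaluations at $a_i$
and $b_i$. The condition on $E_i$ therefore reads
$\gamma_i\in\wedge^j(Q_i\cdot P_{r-2})$.

Identify $u_1\wedge\ldots\wedge u_j$ with the polynomial
$\det(u_\mu(z_\nu))$ in $z_1,\ldots,z_j$. Contraction with evaluation at $z$
becomes the substitution $z_1=z$. In any characteristic, $\wedge^jP_e$ is
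identified with the Vandermonde determinant $\Delta$ times the space of symmetric
polynomials of degree at most $e-j+1$ in each variable, since the corresponding
Schur polynomials form a basis of that space. Set
$$s(t)=\prod_{\nu=1}^j(t-z_\nu)\in P_j=V^*.$$
The symmetric polynomials of degree at most $q$ in each variable are exactly the
expressions $f(s)$, with a unique $f\in\Sym^qV$. Since $(r-2)-j+1=p-1$, the
condition on $E_i$ says that
$$\gamma_i=\Delta\cdot f_i(s)\cdot\prod_{\nu=1}^jQ_i(z_\nu)
\qquad\text{for a unique }f_i\in\Sym^{p-1}V.$$

The condition on $\Gamma$ is $\sum_i\gamma_i(z_1,\ldots,z_j)/Q_i(z_1)=0$, or
equivalently
\begin{equation}\label{gamma}
\sum_if_i(s)\prod_{\nu\geq 2}Q_i(z_\nu)=0.
\end{equation}
Put $s_\nu(t)=s(t)/(t-z_\nu)$. From $s=(t-z_1)s_1$ we get
$$\kappa_i(s,s_1)=s_1(a_i)s_1(b_i)=\prod_{\nu\geq 2}Q_i(z_\nu).$$
By symmetry in the $z_\nu$, equation (\ref{gamma}) thus says that the linear form
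$\sum_if_i(s)\kappa_i(s,-)$ vanishes on $s_1,\ldots,s_j$. This form always
vanishes on $s$, and $s,s_1,\ldots,s_j$ is a basis of $P_j$ when the $z_\nu$ are
distinct. The scalar multiples of such $s$ are dense in $P_j$. By (\ref{delta}),
equation (\ref{gamma}) is equivalent to $\Phi(f_1,\ldots,f_g)=0$. This proves the
first assertion.

For the second, note that $M_L|_\Gamma\simeq\OO(-1)^{\oplus r}$ and
$M_L|_{E_i}\simeq\OO^{\oplus(r-1)}\oplus\OO(-1)$. Restricting
$\wedge^pM_L\otimes L$ to $\Gamma$ and using (\ref{koszul}), we find
\begin{equation}\label{euler}
\begin{aligned}
b_{p,1}-b_{p-1,2}&=(r-p+1)\binom rp-g\binom{r-1}{p-1}-\binom{r+1}{p+1}\\
&=p\binom{r}{p+1}-g\binom{r-1}{p-1}.
\end{aligned}
\end{equation}
As $\dim V=r-p+1$, the last two terms are the dimensions of the target and of
the source of $\Phi$. Hence $b_{p,1}$ is the dimension of the cokernel of $\Phi$,
which is $W_{p-1}(V,K)$.
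\end{proof}

\begin{lemma}\label{general_chords}
Let $V=P_{n-1}^*$. The chord forms span $\wedge^2V$, and $2n-3$ general chord
forms are a basis of a subspace with vanishing resonance.
\end{lemma}

\begin{proof}
The map $s\wedge s'\mapsto s(a)s'(b)-s(b)s'(a)$ embeds $\wedge^2P_{n-1}$ in
$k[a,b]$, which gives the first statement. In particular, a general chord form
vanishes at no point of a given finite subset of $G$. We may therefore choose
chord forms successively, so that none vanishes identically on a component of the
zero locus of the previous ones. After $2n-3$ steps this locus is empty, which is
an open condition on the chords. The forms are independent, because any $2n-4$
hyperplanes meet on $G$.
\end{proof}

\section{\bf Duality for Koszul modules and a family of counterexamples}

Throughout this section $\dim V=n\geq 3$. Let $\mathcal Q$ be the rank two
tautological quotient of $V\otimes\OO_G$, so that $\det\mathcal Q=\OO_G(1)$. We fix
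$q$ with $0\leq q\leq n-3$ and $q!$ invertible in $k$, and put
$\mathcal E=\Sym^q\mathcal Q$. The formula
$$B(v_1\cdots v_q,\,w_1\cdots w_q)=
\sum_{\sigma\in S_q}\prod_{i=1}^q(v_i\wedge w_{\sigma(i)})$$
defines a pairing $B:\mathcal E\otimes\mathcal E\to\OO_G(q)$. In the monomial basis
attached to a local frame of $\mathcal Q$, its matrix is antidiagonal with entries
$\pm\, i!\,(q-i)!$. Hence $B$ is perfect. It is symmetric for $q$ even and
alternating for $q$ odd.

\subsection*{\bf A self-dual Cohen--Macaulay module}
In characteristic zero the following lemma is an instance of Bott's theorem; see
\cite{AFPRW} for closely related computations in positive characteristic.

\begin{lemma}\label{cohomology}
{\rm (i)} We have $H^i(\mathcal E(t))=0$ for $0<i<2n-4$ and all $t$, and
$H^0(\mathcal E(t))=0$ for $t<0$.
\newline
{\rm (ii)} We have $H^0(\mathcal E)=\Sym^qV$ and $H^0(\mathcal E(1))=Z_q$, and the
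multiplication $\wedge^2V\otimes H^0(\mathcal E)\to H^0(\mathcal E(1))$ is $\delta$.
\end{lemma}

\begin{proof}
Let $F$ be the variety of flags $l\subset\Lambda\subset V^*$ with $\dim l=1$ and
$\dim\Lambda=2$. It is a $\PP^1$-bundle over $G$, and the map
$\rho:F\to\PP^{n-1}$ which remembers $l$ is a $\PP^{n-2}$-bundle. Let
$\mathcal A$ and $\mathcal B$ be the line bundles with fibers $l^*$ and
$(\Lambda/l)^*$. The pull-back of $\OO_G(1)$ is $\mathcal A\otimes\mathcal B$, so
$$H^i(G,\mathcal E(t))=H^i(F,\mathcal A^{q+t}\otimes\mathcal B^t).$$
Since $\rho_*\mathcal B=\Omega_{\PP^{n-1}}(1)$, the cases $t=0,1$ give
$H^0(\mathcal E)=\Sym^qV$ and $H^0(\mathcal E(1))=H^0(\Omega_{\PP^{n-1}}(q+2))=Z_q$.
A form $\kappa\in\wedge^2V$ is the section $(s,s')\mapsto\kappa(s,s')$ of
$\mathcal A\otimes\mathcal B$, so (ii) follows from (\ref{delta}).

For $t\geq 0$ there is no higher cohomology, by Kempf's theorem that globally
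generated line bundles on flag varieties have none \cite{Ke}. For
$-(n-2)\leq t\leq-1$ all direct images under $\rho$ vanish. For $t=-(n-1)$ we use
that the relative canonical bundle of $\rho$ is
$\mathcal A^{-1}\otimes\mathcal B^{-(n-1)}$. The only nonzero direct image is then
$\OO_{\PP^{n-1}}(q-n+2)$, which has no cohomology as $0\leq q\leq n-3$. Thus
$\mathcal E(t)$ has no cohomology at all for $-(n-1)\leq t\leq-1$.

Finally, let $t\leq-n$. We have $\mathcal E^*\simeq\mathcal E(-q)$ and
$\omega_G=\OO_G(-n)$. So $H^i(\mathcal E(t))$ is dual to
$H^{2n-4-i}(\mathcal E(t'))$, where $t'=-n-q-t\geq-(n-3)$. By the previous
paragraph this group vanishes for $i<2n-4$.
\end{proof}

Put $R=\oplus_tH^0(\OO_G(t))$ and $M=\oplus_tH^0(\mathcal E(t))$. By
Lemma~\ref{cohomology}, $M$ is a maximal Cohen--Macaulay $R$-module. By the case
$q=0$, the ring $R$ is Cohen--Macaulay of dimension $2n-3$, and it is Gorenstein
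with canonical module $R(-n)$.

Let $K_0\subseteq\wedge^2V$ have dimension $2n-3$ and vanishing resonance. A basis
of $K_0$ is a system of parameters of $R$, hence a regular sequence on both $R$
and $M$. Put
$$\overline R=R/K_0R,\qquad\overline M=M/K_0M.$$
Then $\overline R$ is Artinian and Gorenstein, with socle in degree
$(2n-3)-n=n-3$. Fix an isomorphism $\int:\overline R_{n-3}\to k$. By
Lemma~\ref{cohomology} (ii),
$$\overline M_0=\Sym^qV,\qquad\overline M_1=W_q(V,K_0).$$

\begin{proposition}\label{duality}
{\rm (i)} The map $\delta:K_0\otimes\Sym^qV\to Z_q$ is injective.
\newline
{\rm (ii)} If $i+i'=n-3-q$, then $(u,u')\mapsto\int B(u,u')$ is a perfect pairing
between $\overline M_i$ and $\overline M_{i'}$.
\newline
{\rm (iii)} If $q=n-3$, then $W_{n-3}(V,K_0)=0$.
\end{proposition}

\begin{proof}
The module $M$ is free over $\Sym K_0$ and vanishes in negative degrees, which
gives (i). Since $B$ is perfect on $G$, it induces an isomorphism
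$M\simeq\Hom_R(M,R)(q)$. As $M$ is maximal Cohen--Macaulay over a Gorenstein ring,
$\Ext^i_R(M,R)=0$ for $i>0$. The formation of $\Hom_R(M,R)$ therefore commutes with
reduction modulo a regular sequence (\cite{BH}, 3.3.3 and 3.3.10). Hence $B$
induces an isomorphism
$$\overline M\simeq\Hom_{\overline R}(\overline M,\overline R)(q).$$
Composition with $\int$ identifies $\Hom_{\overline R}(\overline M,\overline R)$
with the $k$-dual of $\overline M$, and (ii) follows. If $q=n-3$, then
$\overline M_1$ is dual to $\overline M_{-1}=0$, which is (iii).
\end{proof}

Part (iii) is the vanishing theorem of \cite{AFPRW}. We now apply (ii) one degree
lower.

\subsection*{\bf The second divisorial case}

\begin{theorem}\label{selfdual}
Let $n\geq 4$ and assume that $(n-4)!$ is invertible in $k$. Let
$K\subseteq\wedge^2V$ have dimension $2n-2$ and vanishing resonance, and write
$K=K_0\oplus k\cdot h$, where $K_0$ has vanishing resonance. Then
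$W_{n-4}(V,K)$ is isomorphic to the cokernel of the map
$\Sym^{n-4}V\to(\Sym^{n-4}V)^*$ defined by the bilinear form
$$\Psi(u,u')=\int h\cdot B(u,u').$$
This form is symmetric for $n$ even and alternating for $n$ odd. In particular,
for $n$ odd,
$$\dim W_{n-4}(V,K)\equiv\binom{2n-5}{n-4}\pmod 2.$$
\end{theorem}

\begin{proof}
Take $q=n-4$. By Lemma~\ref{cohomology} (ii), $W_{n-4}(V,K)$ is the cokernel of
multiplication by $h$ from $\overline M_0$ to $\overline M_1$.
Proposition~\ref{duality} (ii) identifies $\overline M_1$ with
$\overline M_0^{\,*}$. Since $B$ is $R$-bilinear, this turns $hu$ into
$\Psi(u,-)$. The form $\Psi$ inherits the symmetry of $B$. The congruence holds
because alternating forms have even rank and
$\dim\Sym^{n-4}V=\binom{2n-5}{n-4}$.
\end{proof}

\begin{lemma}\label{parity}
For $n\geq 5$ odd, $\binom{2n-5}{n-4}$ is odd if and only if $n-1$ is a power of $2$.
\end{lemma}

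\begin{proof}
Put $m=n-1=2^au$, with $u$ odd and $a\geq 1$. By Kummer's theorem,
$\binom{2m-3}{m}$ is odd exactly when the binary expansions of $m$ and $m-3$ have
no digit $1$ in the same place. If $a=1$, then $m\equiv 2$ and $m-3\equiv 3$ modulo
$4$, so they share such a digit. If $a\geq 2$, then $m-3=2^a(u-1)+(2^a-3)$. The
condition is then that $u$ and $u-1$ share no such digit, which means $u=1$.
\end{proof}

\begin{corollary}\label{counterexample}
Let $n=2^a+1$ with $a\geq 2$. In any characteristic, $W_{n-4}(V,K)\neq 0$ for every
$K\subseteq\wedge^2V$ of dimension at most $2n-2$.
\end{corollary}

\begin{proof}
Any $2n-2$ elements of $\wedge^2V$ define a map
$(\Sym^{n-4}V)^{\oplus(2n-2)}\to Z_{n-4}$ between spaces of equal dimension. The
Koszul complex is split exact over $\mathbb Z$ in positive degrees, so the
determinant of this map is a polynomial with integer coefficients in the
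coordinates of the given elements. By Theorem~\ref{selfdual} and
Lemma~\ref{parity} it vanishes at a general complex point. Hence it is the zero
polynomial.
\end{proof}

\section{\bf Nonspecial and paracanonical curves}

We first record what Sections 1 and 2 give for a \emph{general} chord curve, that
is, for general points $a_i$ and $b_i$.

\begin{proposition}\label{vanishing}
Let $(X,L)$ be a general chord curve of type $(g,r)$.
\newline
{\rm (a)} If $p\geq 0$, $r\geq 2p+3$, $g\leq 2(r-p)-3$ and $p!$ is invertible in
$k$, then $(X,L)$ satisfies $N_p$.
\newline
{\rm (b)} If $1\leq p\leq r-2$, $r\leq 2p+1$, $g\geq 2(r-p)-1$ and $(r-p-2)!$ is
invertible in $k$, then $K_{i,1}(X,L)=0$ for all $i\geq p$.
\end{proposition}

\begin{proof}
(a) The hypotheses persist when $p$ decreases, so it is enough to show that
$K_{p,2}=0$. Apply Theorem~\ref{dictionary} with $p+1$ in place of $p$. Then
$n=r-p$ and $q=p$, so $q\leq n-3$ and $g\leq 2n-3$. By
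Lemma~\ref{general_chords}, the $\kappa_i$ are part of a basis of a
$(2n-3)$-dimensional space with vanishing resonance. Hence $\Phi$ is injective, by
Proposition~\ref{duality} (i).

(b) Now $n=r-p+1\geq 3$, $p-1\geq n-3$ and $g\geq 2n-3$. By
Lemma~\ref{general_chords} and Proposition~\ref{duality} (iii) we have
$W_{n-3}(V,K)=0$. Since $W(V,K)$ is generated in degree zero, also
$W_{p-1}(V,K)=0$, and so $K_{p,1}=0$. As $K_{i,0}=0$ for $i>0$, the minimality of
the resolution gives $K_{i,1}=0$ for all $i\geq p$.
\end{proof}

\begin{theorem}\label{secant}
Assume that $p!$ is invertible in $k$, and that
$$d\geq g+2p+3,\qquad d\geq 2g+p+1-\left\lfloor\frac{g-1}{2}\right\rfloor.$$
Then a general line bundle of degree $d$ on a general curve of genus $g\geq 2$
satisfies $N_p$.
\end{theorem}

\begin{proof}
With $r=d-g$, the two inequalities are equivalent to those in
Proposition~\ref{vanishing} (a). A nodal curve can be smoothed over $k[[t]]$, and
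line bundles extend to the smoothing because $H^2(\OO_X)=0$. We conclude by
semicontinuity and the irreducibility of the universal Picard variety.
\end{proof}

\subsection*{\bf Chord curves as limits of paracanonical curves}
Let $\ell\geq 2$ be invertible in $k$. The moduli space $\cR_{g,\ell}$ of pairs
$(C,\eta)$, with $\eta\in\Pic^0(C)$ of order exactly $\ell$, is irreducible. Indeed,
it is dominated by the irreducible moduli space of curves with a symplectic level
$\ell$ structure (\cite{DM}, \S5). The next construction is a special case of the
theory of limit roots (cf. \cite{CCC}); we include a proof valid in positive
characteristic.

\begin{proposition}\label{limit}
Let $g\geq 4$, let $(X,L)$ be a chord curve of type $(g,g-2)$, and let $(C,\eta)$
be a general point of $\cR_{g,\ell}$. Then
$b_{p,q}(C,\omega_C\otimes\eta)\leq b_{p,q}(X,L)$ for all $p$ and $q$.
\end{proposition}

\begin{proof}
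Let $Y$ be obtained from $\Gamma$ by joining $a_i$ to $b_i$ with a chain
$E_{i,1},\ldots,E_{i,\ell-1}$ of smooth rational curves, for each $i$. Choose a
projective smoothing $\cY$ of $Y$ over $k[[t]]$ with regular total space, and put
$$D=-\sum_{i=1}^g\sum_{\nu=1}^{\ell-1}(\ell-\nu)E_{i,\nu}.$$
Then $D\cdot\Gamma=-g\ell$, $D\cdot E_{i,1}=\ell$, and $D\cdot E_{i,\nu}=0$ for
$\nu\geq 2$. The line bundles of multidegree zero on $Y$ form a torus, so
$\OO_Y(D)$ has an $\ell$-th root $\eta_0$. Restriction of line bundles from one
infinitesimal neighborhood of $Y$ to the preceding one is surjective, with kernel
the uniquely $\ell$-divisible group $H^1(\OO_Y)$. By Grothendieck's existence
theorem, $\eta_0$ extends to $\eta\in\Pic(\cY)$ with $\eta^\ell\simeq\OO_\cY(D)$.

On the generic fiber $\eta^\ell$ is trivial. Suppose that $\eta^e$ is trivial on
the geometric generic fiber, hence on the generic fiber. Then
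$\eta^e\simeq\OO_\cY(D')$ with $D'$ supported on $Y$, and $eD-\ell D'$ is an
integer multiple of $Y$. Comparing the coefficients of $\Gamma$ and of
$E_{1,\ell-1}$ shows that $\ell$ divides $e$. So the geometric generic fiber is a
point of $\cR_{g,\ell}$.

The bundle $\omega_Y\otimes\eta_0$ has degree $g-2$ on $\Gamma$, degree $1$ on each
$E_{i,1}$, and degree $0$ on the remaining components. Contracting the latter gives
a morphism $c:Y\to X$ with $Rc_*\OO_Y=\OO_X$, and $\omega_Y\otimes\eta_0=c^*L'$ for
a line bundle $L'$ of the same multidegree as $L$. Rescaling the curves $E_i$ gives
an automorphism of $X$ which takes $L'$ to $L$. Thus $(Y,\omega_Y\otimes\eta_0)$
has the same section ring as $(X,L)$, and $\omega_Y\otimes\eta_0$ is globally
generated and nonspecial. Semicontinuity finishes the proof.
\end{proof}

\subsection*{\bf The Prym--Green Conjecture}

\begin{theorem}\label{odd}
Let $g=2i+5$ with $i\geq 0$, and assume that $\ell$ and $i!$ are invertible in $k$.
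For a general $(C,\eta)\in\cR_{g,\ell}$ we have
$$K_{p,2}(C,\omega_C\otimes\eta)=0\ \text{ for }p\leq i-1,\qquad
K_{p,1}(C,\omega_C\otimes\eta)=0\ \text{ for }p\geq i+1.$$
In particular the resolution is natural.
\end{theorem}

\begin{proof}
Here $r=2i+3$. Proposition~\ref{vanishing} (b) applies with $p=i+1$, and for
$i\geq 1$ part (a) applies with $p=i-1$. Now use Proposition~\ref{limit}.
\end{proof}

\begin{theorem}\label{even}
Let $g=2m\geq 6$, and assume that $\ell$ and $(m-3)!$ are invertible in $k$. Let
$K\subseteq\wedge^2P_m^*$ be spanned by $2m$ general chord forms, and let $\Psi$ be
the form of Theorem~{\rm\ref{selfdual}}, of size $\binom{g-3}{m}$. For a general
$(C,\eta)\in\cR_{g,\ell}$, the Betti numbers of $\omega_C\otimes\eta$ satisfy
$$b_{m-3,2}=b_{m-2,1}\leq\dim W_{m-3}(P_m^*,K)=\operatorname{corank}\Psi.$$
If $\Psi$ is nondegenerate, then the resolution is natural.
\end{theorem}

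\begin{proof}
Put $n=m+1$. By Lemma~\ref{general_chords}, $K$ has dimension $2n-2$ and vanishing
resonance. For $r=2m-2$ and $p=m-2$ the right-hand side of (\ref{euler}) is zero.
By (\ref{koszul}) the difference $b_{p,1}-b_{p-1,2}$ is constant in families, which
gives the first equality. The rest of the displayed formula follows from
Proposition~\ref{limit} and Theorems~\ref{dictionary} and \ref{selfdual}. Finally,
Proposition~\ref{vanishing} gives $b_{p,2}=0$ for $p\leq m-4$ and $b_{p,1}=0$ for
$p\geq m-1$, so no other pair of Betti numbers can violate naturality.
\end{proof}

\begin{remark}
By Lemma~\ref{parity}, $\Psi$ is alternating of odd size exactly when $g\geq 8$ is a
power of $2$. In those genera every chord curve of type $(g,g-2)$ has an extra
syzygy, and the criterion cannot apply. Note that $K$ is in general a special point
of the Grassmannian of $(2n-2)$-dimensional subspaces. So the vanishing for general
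$K$, checked in small dimensions in \cite{AFRS}, is necessary for the criterion but
is not known to be sufficient.
\end{remark}

\section{\bf A computation in genus 10}

In this section $k$ has characteristic zero. For small levels the following result
was obtained by computer in \cite{CEFS}.

\begin{theorem}\label{ten}
The Prym--Green Conjecture holds in genus $10$ for every level $\ell\geq 2$.
\end{theorem}

\begin{proof}
Let $V=P_5^*$. By Theorem~\ref{even} and semicontinuity, it suffices to find a limit
$K$ of spans of ten chord forms with $W_2(V,K)=0$.

Let $e_0,\ldots,e_5$ be the basis of $V$ dual to the monomials, give $e_i$ weight
$i$, and put $p_{ij}=e_i\wedge e_j$. For $u\neq 0,\pm1$ write
$[\nu]=(u^\nu-u^{-\nu})/(u-u^{-1})$. Then
$$\kappa_{\tau u,\,\tau/u}=-\sum_{w=1}^9\tau^{w-1}\theta_w(u),\qquad
\theta_w(u)=\sum_{i<j,\ i+j=w}[j-i]\,p_{ij}.$$
If $\alpha=[3]$, then $[2]^2=\alpha+1$, $[4]=(\alpha-1)[2]$ and
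$[5]=\alpha^2-\alpha-1$. Choose $u$ and $u'$ so that the corresponding values
$\alpha$ and $\alpha'$ are the two primitive cube roots of unity. Put
$\beta=\alpha-1$ and $\beta'=\alpha'-1$, so that $\alpha\alpha'=1$ and
$\beta\beta'=3$.

Take five chords with parameter $u$ and $\tau=\epsilon\tau_i$, and five with
parameter $u'$ and $\tau=\tau_i/\epsilon$, where $\tau_1,\ldots,\tau_5$ are general.
As $\epsilon\to 0$ their span tends to the ten-dimensional space
$$K=\langle\theta_1(u),\ldots,\theta_5(u),\theta_5(u'),\ldots,\theta_9(u')\rangle.$$
Write $x=p_{05}$, $y=p_{14}$ and $z=p_{23}$. The forms $\theta_5(u)$ and
$\theta_5(u')$ are independent and vanish at $(x,y,z)=(1,2,2)$. They therefore span
the same plane as $y+z-4x$ and $h=z-2x$.

Let $K_0$ be spanned by $y+z-4x$ and the eight generators of $K$ of weight different
from $5$. Its zero locus on $G$ is invariant under the torus which defines the
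weights. If nonempty, it would contain a fixed point, where exactly one $p_{ij}$ with
$i<j$ is nonzero. But each $p_{ij}$ occurs in the generator of $K_0$ of weight $i+j$.
Hence $K_0$ has vanishing resonance, and by Theorem~\ref{selfdual} we must show that
$\Psi$ is nondegenerate on $\Sym^2V$.

Put $a=p_{03}$, $b=p_{04}$, $c=p_{15}$ and $d=p_{25}$. In $\overline R$ we have
$$p_{01}=p_{02}=p_{35}=p_{45}=0,\qquad y+z=4x,$$
$$p_{12}=-\alpha a,\quad p_{13}=-\beta b,\quad p_{24}=-\beta'c,\quad
p_{34}=-\alpha'd.$$
The Pl\"ucker relations with indices $0125$, $0135$, $0234$, $0145$, $0235$ and
$1234$ then give
$$ax=0,\quad ac=-\beta bx,\quad bz=-\beta'ac,\quad bc=xy,\quad ad=xz,\quad
yz=3xy-xz.$$
It follows that $x^2z=adx=0$ and $xyz=bcz=3x^2y$. Using $y+z=4x$ we also get
$$4x^3=x^2y,\qquad xy^2=x^2y,\qquad xz^2=-3x^2y.$$

The weights of $V$ and of $K_0$ are symmetric about their means. Hence so are those
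of each $\overline R_t$, about $5t$, and the socle $\overline R_3$ has weight $15$.
The element $x\neq 0$ of $\overline R_1$ must pair nontrivially with a quadric of
weight $10$, and these are spanned by the quadrics in $x,y,z$. By the identities
above $x^2y\neq 0$, and we normalize $\int x^2y=2$. The functional
$\varphi(f)=\int hf$ then has the values
$$\varphi(x^2)=-1,\qquad\varphi(xy)=\varphi(bc)=2,\qquad
\varphi(xz)=\varphi(ad)=-6,$$
$$\varphi(yz)=12,\qquad\varphi(y^2)=-4,\qquad\varphi(z^2)=-36.$$

We have $\Psi(e_ie_j,e_\mu e_\nu)=\varphi(p_{i\mu}p_{j\nu}+p_{i\nu}p_{j\mu})$. This
symmetric form pairs the monomials of weight $w$ only with those of weight $10-w$.
Order the monomials $e_ie_j$, $i\leq j$, of each weight by increasing $i$. For
$w=0,\ldots,5$ the blocks of $\Psi$ are
$$(-2),\qquad(4),\qquad
\begin{pmatrix}-12&-4\beta'\\-4\beta&-8\end{pmatrix},\qquad
\begin{pmatrix}6&6\alpha'\\6\alpha&18\end{pmatrix},$$
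$$\begin{pmatrix}-2&2\beta'&-12\alpha'\\2\beta&-18&0\\-12\alpha&0&-72\end{pmatrix},
\qquad
\begin{pmatrix}1&-2&6\\-2&4&0\\6&0&36\end{pmatrix}.$$
Their determinants are $-2$, $4$, $48$, $72$, $864$ and $-144$. Thus $\Psi$ is
nondegenerate.
\end{proof}

\begin{thebibliography}{AFPRW}

\bibitem[AFPRW]{AFPRW} M. Aprodu, G. Farkas, \c{S}. Papadima, C. Raicu and J. Weyman,
\emph{Koszul modules and Green's conjecture}, Invent. Math. \textbf{218} (2019),
657--720.

\bibitem[AFRS]{AFRS} M. Aprodu, G. Farkas, C. Raicu and A. Suciu,
\emph{The effective Chen ranks conjecture}, arXiv:2512.10160.

\bibitem[BE]{BE} E. Ballico and Ph. Ellia,
\emph{The maximal rank conjecture for nonspecial curves in $\PP^n$},
Math. Z. \textbf{196} (1987), 355--367.

\bibitem[BH]{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay rings}, revised
edition, Cambridge University Press, 1998.

\bibitem[CCC]{CCC} L. Caporaso, C. Casagrande and M. Cornalba,
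\emph{Moduli of roots of line bundles on curves}, Trans. Amer. Math. Soc.
\textbf{359} (2007), 3733--3768.

\bibitem[CEFS]{CEFS} A. Chiodo, D. Eisenbud, G. Farkas and F.-O. Schreyer,
\emph{Syzygies of torsion bundles and the geometry of the level $\ell$ modular
variety over $\overline{\mathcal M}_g$}, Invent. Math. \textbf{194} (2013), 73--118.

\bibitem[CFVV]{CFVV} E. Colombo, G. Farkas, A. Verra and C. Voisin,
\emph{Syzygies of Prym and paracanonical curves of genus 8},
\'Epijournal G\'eom. Alg\'ebrique \textbf{1} (2017).

\bibitem[DM]{DM} P. Deligne and D. Mumford,
\emph{The irreducibility of the space of curves of given genus},
Publ. Math. IH\'ES \textbf{36} (1969), 75--109.

\bibitem[FK1]{FK1} G. Farkas and M. Kemeny,
\emph{The generic Green--Lazarsfeld secant conjecture}, Invent. Math. \textbf{203}
(2016), 265--301.

\bibitem[FK2]{FK2} G. Farkas and M. Kemeny,
\emph{The Prym--Green conjecture for torsion line bundles of high order},
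Duke Math. J. \textbf{166} (2017), 1103--1124.

\bibitem[FK3]{FK3} G. Farkas and M. Kemeny,
\emph{The resolution of paracanonical curves of odd genus}, Geom. Topol.
\textbf{22} (2018), 4235--4257.

\bibitem[FL]{FL} G. Farkas and K. Ludwig,
\emph{The Kodaira dimension of the moduli space of Prym varieties},
J. Eur. Math. Soc. \textbf{12} (2010), 755--795.

\bibitem[FMP]{FMP} G. Farkas, M. Musta\c{t}\v{a} and M. Popa,
\emph{Divisors on $\mathcal M_{g,g+1}$ and the Minimal Resolution Conjecture for
points on canonical curves}, Ann. Sci. \'Ecole Norm. Sup. \textbf{36} (2003),
553--581.

\bibitem[GL]{GL} M. Green and R. Lazarsfeld,
\emph{On the projective normality of complete linear series on an algebraic curve},
Invent. Math. \textbf{83} (1986), 73--90.

\bibitem[Ke]{Ke} G. Kempf, \emph{Linear systems on homogeneous spaces},
Ann. of Math. \textbf{103} (1976), 557--591.

\bibitem[PS]{PS} \c{S}. Papadima and A. Suciu,
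\emph{Vanishing resonance and representations of Lie algebras},
J. Reine Angew. Math. \textbf{706} (2015), 83--101.

\bibitem[PW]{PW} S. Payne and T. Willwacher,
\emph{The Prym--Green conjecture in even genera up to 30}, arXiv:2610.05646.

\bibitem[RS]{RS} C. Raicu and S. Sam,
\emph{Bi-graded Koszul modules, K3 carpets, and Green's conjecture},
Compos. Math. \textbf{158} (2022), 33--56.

\bibitem[T]{T} H. L. Truong,
\emph{On the Prym--Green conjecture in genus 16}, arXiv:2612.22283.

\end{thebibliography}

\end{document}
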